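# The asymptotic k-representation number of the random graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-representation number $\theta_k(G)$ is the least size of a multiset of vertex subsets that covers every edge of $G$ at least $k$ times and every non-edge at most $k-1$ times. We prove that, with high probability, $\theta_k(G(n,1/2))$ has order $n^2/(k\log^2(n/k))$ for all $1\le k\le n/\log^3 n$. When $k\to\infty$ and $k=n^{o(1)}$, we prove that it equals $(1+o(1))\,n^2/(4k\log_2^2 n)$.

## 1. Introduction

A *$k$-cover* of a graph $G$ is a multiset of vertex subsets, called *labels*, such that a pair of vertices is an edge if and only if it lies in at least $k$ labels. The least size of a $k$-cover is $\theta_k(G)$. Equivalently, $\theta_k(G)$ is the least size of a ground set with subsets $S_v$ such that $uv\in E(G)\iff|S_u\cap S_v|\ge k$.

Throughout, $k=k(n)$, logarithms are natural unless a base is shown, and "whp" means with probability tending to 1.

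**Previous results.** Improving on Bollobás, Erdős, Spencer and West [2], Frieze and Reed [4] proved that whp $\theta_1(G(n,1/2))=\Theta(n^2/\log^2n)$; see also [6]. For general $k$, Eaton and Grable [3] obtained the bounds $\Omega(n^2/(k^4\log^2n))$ and $O(n^2/\log^2 n)$. The best previous bounds known to us are those of Basu, Rödl and Sales [1]: whp
$$
\frac{c_1n^2}{k^3\log^2n}\le\theta_k(G(n,1/2))\le\frac{c_2n^2}{k^{1-4\varepsilon}\log^2n}.
$$
Their lower bound holds for $1<k<n^{1/2-\varepsilon}$, and their upper bound for $(\log\log n)^{1/\varepsilon}\le k\le\log n$.

**New results.** We close this gap, in a much larger range of $k$.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for $1\le k\le n/\log^3n$, whp*
$$
\frac{c\,n^2}{k\log^2(n/k)}\le\theta_k(G(n,1/2))\le\frac{C\,n^2}{k\log^2(n/k)}.
$$

We also find the leading constant, in a range containing the whole range of the upper bound of [1].

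**Theorem 2.** *If $k\to\infty$ and $k=n^{o(1)}$, then whp*
$$
\theta_k(G(n,1/2))=(1+o(1))\,\frac{n^2}{4k\log_2^2n}.
$$

Section 2 proves the lower bounds by counting. For the upper bounds we choose the labels at random first, and then couple the graph they define with $G(n,1/2)$. Section 3 gives an entropy criterion for such a coupling. Section 4 builds a system of labels that meets the criterion with the optimal constant. Section 5 treats large $k$ by a different, exact coupling.

We write $H$ for Shannon entropy, $H(p)$ for the entropy of a Bernoulli($p$) variable, and $\Phi$ for the standard normal distribution function.

## 2. The lower bound

**Proposition 3.** *If $k=o(n)$, then whp $\theta_k(G(n,1/2))\ge \alpha n^2/(k\log_2^2(n/k))$ for an absolute constant $\alpha>0$. If also $k\to\infty$, this holds for every fixed $\alpha<1/4$.*

*Proof.* Fix $0<\varepsilon\le1/2$. By Chernoff's bound and a union bound, there is $A=A(\varepsilon)$ such that whp every set of $t\ge A\log n$ vertices spans $(1\pm\varepsilon)t^2/4$ non-edges. Call graphs with this property *typical*.

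Fix $0<\alpha<1$, and put $\Lambda=\log_2(n/k)$ and $m=\lfloor\alpha n^2/(k\Lambda^2)\rfloor$. Suppose a typical graph has a $k$-cover with label sizes $t_1,\dots,t_m$, where empty labels are allowed. Counting incidences between labels and non-edges gives
$$
\sum_{t_i\ge A\log n}t_i^2\le\frac{1+\varepsilon}{1-\varepsilon}\,kn^2 .
$$
The other labels contribute at most $mA^2\log^2n$, and $\log n\le(1+\log k)\Lambda$. Hence $\sum_i t_i^2\le\beta kn^2$ for any constant
$$
\beta\ge\frac{1+\varepsilon}{1-\varepsilon}+A^2\Big(\frac{1+\log k}{k}\Big)^2 .
$$
An absolute constant $\beta$ works for all $k$. If $k\to\infty$, any fixed $\beta>1$ works once $\varepsilon$ is small enough.

By Cauchy–Schwarz, the $n\times m$ incidence matrix of the cover has density at most
$$
p=\sqrt{\beta k/m}=\Theta(k\Lambda/n)=o(1).
$$
The number of such matrices is at most $e^{nmH(p)}=2^{(\sqrt{\alpha\beta}+o(1))n^2}$, and the matrix determines the graph. If $\alpha\beta<1/4$, this number is $o\big(2^{\binom n2}\big)$. ∎

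## 3. An entropy criterion

Define $\lambda=\lambda(k)$ by $\mathbb P(\mathrm{Poisson}(\lambda)\ge k)=1/2$. Then $\lambda\sim k$ as $k\to\infty$, and so $\lambda=\Theta(k)$ for all $k\ge1$.

### 3.1 Schemes

A *scheme* on $[n]$ has finitely many *rounds*. Round $j$ has a set $V_j\subseteq[n]$ of participants and a number $q_j\ge2$ of colours. Each $v\in V_j$ receives a uniform colour $X_{vj}\in[q_j]$, and all colours are independent. The labels are the $m=\sum_jq_j$ colour classes.

Let $W_{uv}$ be the number of rounds in which $u$ and $v$ both participate and have the same colour. The scheme specifies a set $\mathcal P$ of *tracked* pairs. Put $Y_e=\mathbf 1[W_e\ge k]$ and $Y=(Y_e)_{e\in\mathcal P}$.

The scheme also specifies an order of exposure. The variables $X_{vj}$ are partitioned into linearly ordered *batches*. Each batch $\beta$ consists of variables of a single vertex $v$, from rounds having the same number of colours.

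For $uv\in\mathcal P$, let $R_{u\beta}$ be the set of rounds $j$ such that $X_{vj}$ lies in $\beta$ and $X_{uj}$ lies in an earlier batch. If $R_{u\beta}\neq\emptyset$, we say that $\beta$ *updates* $uv$. Every scheme is required to satisfy the following condition.

> **(S)** If $\beta$ updates $uv$, then immediately after $\beta$, in each round containing both $u$ and $v$, either both of their colours are exposed or neither is.

The *information* of this update is
$$
\iota_{u\beta}=H(Y_{uv}\mid X_{<\beta})-H(Y_{uv}\mid X_{\le\beta}).
$$
Given $0<\delta<1$, the *load* of a variable $X_{vj}$ in $\beta$ is
$$
\sum_{u:\ j\in R_{u\beta}}\frac{\iota_{u\beta}+3\delta}{|R_{u\beta}|}.
$$

We will show that $Y$ has nearly independent coordinates if the load of each variable is a little below its entropy. This is a statement of soft-covering type [11], and the proof uses fractional moments in the manner of Gallager [5]. We first need a convexity fact related to the inequalities of Latała and Oleszkiewicz [8].

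**Lemma 4.** *Let $f\ge0$ be a symmetric function of i.i.d. Bernoulli variables $\xi_1,\dots,\xi_d$, with $\mathbb Ef=1$. Put $f_i=\mathbb E[f\mid\xi_1,\dots,\xi_i]$. For $1<p<2$,*
$$
\mathbb Ef_i^p-1\le\frac id\,(\mathbb Ef^p-1).
$$

*Proof.* The function $\Psi(a,b)=a^p+(p-1)b^p-pab^{p-1}$ has Hessian
$$
p(p-1)\begin{pmatrix}a^{p-2}&-b^{p-2}\\-b^{p-2}&b^{p-3}\big((p-1)b+(2-p)a\big)\end{pmatrix}.
$$
Since $(p-1)b+(2-p)a\ge b^{p-1}a^{2-p}$, the function $\Psi$ is convex on $[0,\infty)^2$.

We have $\mathbb Ef_{i+1}^p-\mathbb Ef_i^p=\mathbb E\Psi(f_{i+1},f_i)$. For $i\ge1$, averaging $(f_{i+1},f_i)$ over $\xi_1$ gives a copy of $(f_i,f_{i-1})$. By Jensen's inequality these increments are nondecreasing in $i$, which proves the lemma. ∎

**Lemma 5.** *If every variable $X_{vj}$ has load at most $(1-\delta)\log q_j$, then*
$$
\sum_{e\in\mathcal P}H(Y_e)-H(Y)\le\delta^{-1}\sum_j|V_j|\,q_j^{-\delta^2}.
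$$

*Proof.* **Reduction to one batch.** At any time, the conditional law of $Y_{uv}$ depends only on the number of agreements in the rounds where both colours are exposed. It therefore changes only at updates, and the informations of the updates of $uv$ sum to $H(Y_{uv})$.

Let $Y_\beta$ be the vector of those $Y_{uv}$ that $\beta$ updates. Its coordinates are independent given $X_{\le\beta}$. Indeed, by (S), once all colours of $v$ are also given, the remaining agreement indicators are independent, and their laws do not depend on those colours. Set
$$
D_\beta=\sum_uH(Y_{uv}\mid X_{<\beta})-H(Y_\beta\mid X_{<\beta}),
$$
where $u$ ranges over the vertices for which $\beta$ updates $uv$. The chain rule gives
$$
H(Y)=\sum_\beta I(X_\beta;Y\mid X_{<\beta})\ge\sum_\beta I(X_\beta;Y_\beta\mid X_{<\beta})=\sum_{e\in\mathcal P}H(Y_e)-\sum_\beta D_\beta .
$$
Fix a batch $\beta$ of $v$, with $d$ variables and $q$ colours, and drop $\beta$ from $R_{u\beta}$ and $\iota_{u\beta}$. It suffices to prove $D_\beta\le\delta^{-1}dq^{-\delta^2}$.

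**A likelihood ratio.** Let $a_u$ be the number of agreements of $u$ and $v$ exposed before $\beta$. For a possible value $x'\in[q]^d$ of the batch, put
$$
\xi_u(x')=(\mathbf 1[X_{uj}=x'_j])_{j\in R_u},\qquad \xi_u=\xi_u(X_\beta).
$$
Define the random function
$$
f_u(\zeta)=\frac{\mathbb P(Y_{uv}=y\mid a_u=a,\ \xi_u=\zeta)}{\mathbb P(Y_{uv}=y\mid a_u=a)}\quad\text{evaluated at }(a,y)=(a_u,Y_{uv}).
$$
It is symmetric, and it is either increasing or decreasing. Conditional independence gives
$$
D_\beta=\mathbb E\log Z,\qquad Z=q^{-d}\sum_{x'}\prod_uf_u(\xi_u(x')).
$$

The variable $F=f_u(\xi_u)$ satisfies $\mathbb E\log F=\iota_u$ and $\mathbb EF^{-1}\le1$. Also $\mathbb EF\le2$, since the numerator is at most 1 and $Y_{uv}$ takes two values. Using $e^{\delta z}\le1+\delta z+\delta^2e^{|z|}$, we obtain
$$
\mathbb Ef_u(\xi_u)^\delta\le1+\delta(\iota_u+3\delta).\tag{1}
$$

**The fractional moment.** Condition on all colours of $v$, and let $x$ be the value of the batch. The data belonging to different $u$ are now independent, and the law of each $(a_u,\xi_u,Y_{uv})$ is unchanged.

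Let $\mathbb E_0$ denote expectation over uniform $(X_{uj})_{j\in R_u}$, with $f_u$ held fixed. Given $(a_u,Y_{uv})$, the true law of these colours has density $f_u(\xi_u)$ with respect to the uniform law. For a set $I$ of rounds of the batch, let $\xi_{u,I}$ be the restriction of $\xi_u$ to $I\cap R_u$, and put $f_{u,I}=\mathbb E_0[f_u(\xi_u)\mid\xi_{u,I}]$. Lemma 4 and (1) give
$$
\mathbb Ef_{u,I}^\delta=\mathbb E\,\mathbb E_0f_{u,I}^{1+\delta}\le1+\frac{|I\cap R_u|}{|R_u|}\,\delta(\iota_u+3\delta).\tag{2}
$$

Suppose $x'$ agrees with $x$ exactly on $I$. Under $\mathbb E_0$, for each $j\in R_u\setminus I$, the bits $\mathbf 1[X_{uj}=x_j]$ and $\mathbf 1[X_{uj}=x'_j]$ are negatively correlated. Since $f_u$ is monotone, making these two bits independent, one round at a time, can only increase the expectation of $f_u(\xi_u)f_u(\xi_u(x'))$. Hence
$$
\mathbb E\big[f_u(\xi_u(x'))\mid a_u,Y_{uv},\xi_{u,I}\big]=\frac{\mathbb E_0[f_u(\xi_u)f_u(\xi_u(x'))\mid\xi_{u,I}]}{f_{u,I}}\le f_{u,I}.
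$$

Let $Z_I$ be the contribution of these $x'$ to $Z$. Given all the triples $(a_u,Y_{uv},\xi_{u,I})$, its expectation is at most $q^{-|I|}\prod_uf_{u,I}$. Jensen's inequality, (2) and the load condition yield
$$
\mathbb EZ_I^\delta\le q^{-\delta|I|}\prod_u\mathbb Ef_{u,I}^\delta\le q^{-\delta|I|}\,q^{\delta(1-\delta)|I|}=q^{-\delta^2|I|}.
$$
Thus $\mathbb EZ^\delta\le\sum_I\mathbb EZ_I^\delta\le(1+q^{-\delta^2})^d$. Finally,
$$
D_\beta\le\delta^{-1}\log\mathbb EZ^\delta\le\delta^{-1}dq^{-\delta^2}.\qquad∎
$$

### 3.2 From schemes to covers

**Proposition 6.** *Let $k=n^{o(1)}$ and fix $0<\delta<1$. Suppose a scheme with $m\le n^2$ labels satisfies the following conditions uniformly:*

1. *$q_j\ge\sqrt n$ and $|V_j|/q_j\le n^{o(1)}$ for every round;*
2. *$\mathbb EW_e=\lambda+O(n^{-1/3})$ for every $e\in\mathcal P$;*
3. *$\sum_{e\notin\mathcal P}(1+\mathbb EW_e)\le n^{2-\Omega(1)}$;*
4. *every $X_{vj}$ has load at most $(1-\delta)\log q_j$.*

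*Then whp $\theta_k(G(n,1/2))\le m+n^{2-\Omega(1)}$.*

*Proof.* A sum of independent Bernoulli($p_i$) variables is within total variation distance $\sum p_i^2$ of the Poisson law with the same mean. So conditions 1 and 2 give
$$
\mathbb P(Y_e=1)=\tfrac12+O(n^{-1/3})\qquad(e\in\mathcal P).\tag{3}
$$
Since $\sum_j|V_j|\le n^{2+o(1)}$, Lemma 5 gives $|\mathcal P|\log2-H(Y)\le n^{2-\Omega(1)}$.

We use Marton's coupling [9]. Reveal the $Y_e$ in order, and let $p_e$ be the conditional probability that $Y_e=1$. Couple $Y_e$ with a fresh fair bit so that they differ with probability $|p_e-\frac12|$. By Pinsker's inequality,
$$
2\sum_e\mathbb E(p_e-\tfrac12)^2\le|\mathcal P|\log2-H(Y).
$$
By Cauchy–Schwarz, the expected number of disagreements is at most $n^{2-\Omega(1)}$. Sample the colours conditionally on $Y$, and give the untracked pairs independent fair bits. The fair bits define a graph $G\sim G(n,1/2)$.

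Let $\mathcal B$ consist of the disagreements and the untracked pairs. By Chernoff's bound, there is $T=n^{o(1)}$ such that whp all label sizes and all $W_e$ with $e\in\mathcal P$ are at most $T$. By Markov's inequality and condition 3, whp
$$
\sum_{e\in\mathcal B}(k+TW_e)\le n^{2-\Omega(1)}.\tag{4}
$$

We now repair the pairs in $\mathcal B$. For an edge $uv\in\mathcal B$, add $k$ copies of $\{u,v\}$. For a non-edge $uv\in\mathcal B$, replace each current label $C\supseteq\{u,v\}$ by $C\setminus\{v\}$ and the pairs $\{v,x\}$ with $x\in C\setminus\{u,v\}$. Neither operation changes the coverage of any other pair. The result is a $k$-cover of $G$, and (4) bounds the number of added labels. ∎

**Corollary 7.** *If $k=n^{o(1)}$, then whp $\theta_k(G(n,1/2))=O(n^2/(k\log^2n))$.*

*Proof.* Let $q=\lceil2n/(\lambda\log n)\rceil$. Use $d=\lfloor\lambda q\rfloor$ rounds with $q$ colours, in which all vertices participate. Track all pairs, use one batch per vertex, and take $\delta=1/10$. Every load is at most
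$$
n(\log2+0.3)/d\le(\tfrac12+o(1))\log n\le0.9\log q.
$$
So Proposition 6 applies with $m=dq$. ∎

## 4. The sharp upper bound

In this section $k\to\infty$ and $k=n^{o(1)}$.

The scheme of Corollary 7 is wasteful because a vertex exposed early in a round updates few pairs, and so has a small load. However, the late updates of a pair carry more information than its early updates. We will stagger the pairs in time, so that early vertices of a round can be given the more informative updates. This equalizes the loads. The staggering is inspired by spatial coupling in coding theory [7].

### 4.1 Balancing the information

For a standard Brownian motion $B$, put $h(s)=H(\mathbf 1[B_1>0]\mid B_s)$. This function is continuous and nonincreasing on $[0,1]$, with $h(0)=\log2$ and $h(1)=0$.

**Lemma 8.** *For $0\le s<s'\le1$,*
$$
h(s)-h(s')\le\Big(1-\sqrt{\tfrac{1-s'}{1-s}}\Big)\log2 .
$$
*In particular, $h(s)-h(s')\le2(s'-s)$ if $s'\le1/2$.*

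*Proof.* It suffices to show that $h(s)/\sqrt{1-s}$ is nondecreasing. Let $Z$ be standard normal, and let $\psi$ be the even function $\psi(z)=e^{z^2/2}H(\Phi(z))$. Comparing Gaussian densities gives
$$
h(s)=\mathbb EH\Big(\Phi\Big(\sqrt{\tfrac s{1-s}}\,Z\Big)\Big)=\sqrt{1-s}\ \mathbb E\psi(\sqrt s\,Z).
$$
So it suffices that $\psi$ is nondecreasing on $(0,\infty)$.

Put $\gamma(z)=z^{-1}\log\frac{\Phi(z)}{1-\Phi(z)}$. Integrating the derivative of $H\circ\Phi$ gives
$$
\sqrt{2\pi}\,\psi(z)=e^{z^2/2}\int_z^\infty\gamma(x)\,xe^{-x^2/2}\,dx=\int_0^\infty\gamma\big(\sqrt{z^2+2u}\big)e^{-u}\,du .
$$
It remains to show that $\gamma$ is nondecreasing on $(0,\infty)$.

Suppose $\gamma(z_1)>c>\gamma(z_2)$ with $0<z_1<z_2$. The function $\phi(z)=\Phi(z)-(1+e^{-cz})^{-1}$ vanishes at $0$ and at $\infty$, and $\phi(z_1)>0>\phi(z_2)$. So $\phi'$ takes a positive, a negative and a positive value, in that order.

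But $\phi'$ has the sign of $2\log\cosh(cz/2)-z^2/2+\text{const}$. This function is unimodal on $[0,\infty)$, since its derivative $c\tanh(cz/2)-z$ is concave and vanishes at $0$. This is a contradiction. ∎

**Lemma 9.** *Let $r,w$ be positive integers, let $J=w\binom{r+1}2$, and let $0\le s_0<1$. Put*
$$
s_i=s_0+(1-s_0)i/J,\qquad\Delta_i=h(s_{i-1})-h(s_i),\qquad\Delta=\max_{1\le i\le J}\Delta_i .
$$
*There is a partition $[J]=T_1\cup\dots\cup T_r$ such that, for every $b$,*
$$
|T_b|=bw\qquad\text{and}\qquad\sum_{i\in T_b}\Delta_i\le\frac{\log2}r+r\Delta .
$$

*Proof.* Call $\sum_{i\in T_b}\Delta_i$ the weight of $T_b$. Among partitions with the prescribed sizes, choose one minimizing the sum of the squared weights. Some weight is at most $(\log 2)/r$.

Suppose the conclusion fails. Then the sorted weights have a gap. That is, there are $c$ *heavy* parts, with $1\le c<r$, each of whose weights exceeds $(\log2)/r$ and exceeds every non-heavy weight by more than $\Delta$.

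If $i$ is in a heavy part and $i'$ is not, then $\Delta_i\le\Delta_{i'}$. Otherwise, swapping them would decrease the sum of squares. So the heavy parts contain the $J'$ smallest values, for some $J'\le J-w\binom{r-c+1}2$. Now
$$
1-\frac{J'}J\ge\frac{(r-c)(r-c+1)}{r(r+1)}\ge\Big(1-\frac cr\Big)^2 .
$$
By Lemma 8, the total weight of the heavy parts is at most
$$
\Delta_1+\dots+\Delta_{J'}\le\big(1-\sqrt{1-J'/J}\big)\log2\le\frac{c\log2}r,
$$
a contradiction. ∎

### 4.2 The scheme

**Constants.** Fix $0<\varepsilon<1/100$ and choose the following, in order.

- Let $r=\lceil2/\varepsilon\rceil$.
- Choose $w\ge4$ so large that, with $J=w\binom{r+1}2$, we have $|h(s)-h(s')|\le\varepsilon/r^2$ whenever $|s-s'|\le1/J$.
- Let $K=6J$, and choose a prime $\ell=2L+1$ with $L\ge(2J+1)K^2/\varepsilon$.
- Choose a multiple $g$ of $w$ with $g\ge5L$, and put $\nu=(r+1)g$.

Put $s_0=(g-1)/(\nu-1)$, so that $\frac1{2(r+1)}\le s_0\le\frac1{r+1}$. Take $T_1,\dots,T_r$ from Lemma 9, and put $T_0=\emptyset$. Then
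$$
\sum_{i\in T_b}\Delta_i\le\frac{\log2+\varepsilon}r .\tag{5}
$$
Implicit constants in the rest of this section may depend on $\varepsilon$.

**Types of pairs.** Let $E=\mathbb F_\ell^{2D}$, with $D$ chosen so that $N=|E|=\Theta(n^\varepsilon)$. Equip $E$ with a symplectic form $\omega$ and a symplectic basis $e_1,f_1,\dots,e_D,f_D$, where $\omega(e_i,f_i)=1$.

Since $\theta_k$ is monotone under taking induced subgraphs, we may increase $n$ by less than $N$ and assume that $N$ divides $n$. Place $n/N$ vertices at each point of $E$.

A linearly independent pair $\{x,x'\}$ has *type* $z\in\{0,\dots,L\}$ if $\omega(x,x')=\pm z$. If $\omega(x,x')=z\in[L]$, we call $x'$ its *head*. Each nonzero type contains $N_1=N(N-1)/\ell$ pairs. Type 0 contains $N_0=(N-1)(N/\ell-\ell)/2\sim N_1/2$ pairs. By Witt's extension theorem, the symplectic group is transitive on the pairs of each type.

We track the pairs of vertices whose points are linearly independent. These pairs inherit types and heads.

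**Templates.** Let $U=\mathrm{span}(e_{\nu+1},\dots,e_D)$, so that $|U|=\Theta(n^{\varepsilon/2})$. Given any values $z_{ac}\in\mathbb F_\ell$ for $1\le a<c\le\nu$, put
$$
x_c=e_c+\sum_{a<c}z_{ac}f_a .
$$
The union of the $\nu$ cosets $x_c+U$ is called a *template*. Any two distinct points of a template are linearly independent. The form $\omega$ vanishes within each coset, and equals $z_{ac}$ on $(x_a+U)\times(x_c+U)$ for $a<c$.

Divide the cosets, in order, into *levels* $0,\dots,r$ of $g$ cosets each. Assign a *step* in $\{0,\dots,J\}$ to every pair of distinct cosets as follows.

- Two cosets in the same level get step 0.
- For each $b\ge1$, split the $bg$ cosets below level $b$ into $bw$ groups of $g/w$ cosets, indexed by $T_b$. A coset in group $i$ and a coset in level $b$ get step $i$.

A fraction $s_0$ of the coset pairs have step 0. Each other step has fraction $(1-s_0)/J$.

For $y\in[L]$, let $C_y$ be the template in which a coset pair of step $i$ is given the value $z\in[L]$ with $z\equiv y-i\pmod L$. Since $L>J$, different steps have different types in $C_y$. Let $C_{L+1}$ be the template with all $z_{ac}=0$; in this template we declare all cosets to have level 0.

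**Rounds.** There are *phases* $y=1,\dots,L+1$. A phase is *ordinary* if $J<y\le L-J$. The other $2J+1$ phases are *exceptional*.

For each round of phase $y$, choose an independent uniform symplectic map $\sigma$. The participants are the vertices placed on $\sigma C_y$, and they inherit its levels. Their number is
$$
M=\nu|U|n/N=\Theta(n^{1-\varepsilon/2}).
$$
Put
$$
t=\frac{(1-\varepsilon)\lambda\log n}{\frac12\log2+3\varepsilon},\qquad q=\lceil M/t\rceil=n^{1-\varepsilon/2-o(1)},\qquad P=\binom\nu2|U|^2 .
$$
Rounds of phase $y$ use $q_y$ colours, where $q_y=q$ in ordinary phases and $q_y=Kq$ in exceptional phases. Phase $y\le L$ has
$$
d_y=\lfloor\lambda q_yN_1/P\rfloor
$$
rounds. We choose $d_{L+1}$ below.

**Batches.** Batch $(y,b,v)$ consists of the colours of $v$ in those rounds of phase $y$ in which $v$ has level $b$. Batches are ordered lexicographically.

### 4.3 The updates

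The *length* of an update in phase $y$ is $|R_{u\beta}|/(\lambda q_y)$. Thus, for fixed maps $\sigma$, the lengths of the updates of $e$ sum to $\mathbb EW_e/\lambda$. We list the updates, with their expected lengths over the choice of the maps. These follow from transitivity, up to rounding errors $O(1/q)$.

A pair of type $z\ne0$ occurs with step $i$ in the unique phase $y\in[L]$ with $y\equiv z+i\pmod L$.

- If $i\in T_b$, then in every common round of that phase the head has level $b$ and the other endpoint has a lower level. There is one update, of expected length $(1-s_0)/J$.
- If $i=0$, the endpoints have the same level in every common round of that phase. There is one update per level, each of expected length $s_0/(r+1)$.

A pair of type 0 always has its endpoints in the same level.

- In each phase $y\le L$ it has one update per level, of expected length
$$
\frac{N_1}{N_0}\cdot\frac{g\binom{|U|}2}{P}=\frac{2+o(1)}{(r+1)(\nu-1)}.
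$$
These lengths sum to $2L/(\nu-1)+o(1)<0.4$.
- In phase $L+1$ it has one update. Choose $d_{L+1}$ so that its total expected length over all phases is $1+O(1/q)$. Each round of this phase contains the pair with probability at least $P/N_1$, so $d_{L+1}\le\lambda q_{L+1}N_1/P$.

In every case, the common rounds not yet completed after an update have both colours unexposed. So (S) holds.

Each of the $O(n^2)$ numbers $|R_{u\beta}|$ just listed is binomial with mean at least $n^{0.9}$. By Chernoff's bound, we can fix the maps $\sigma$ so that all of them are within a factor $1\pm n^{-0.4}$ of their means. This completes the definition of the scheme. Conditions 1 and 2 of Proposition 6 hold, and hence so does (3).

Suppose an update takes the cumulative length of a pair from $s$ to $s'$, where we put $s'=1$ for its last update. Then, uniformly,
$$
\iota_{u\beta}=h(s)-h(s')+o(1).\tag{6}
$$
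To see this, consider the pair at cumulative length $s$. Its exposed and unexposed agreement counts are independent sums of Bernoulli variables, with variances $(s+o(1))\lambda$ and $(1-s+o(1))\lambda$. Since $\lambda\to\infty$, the central limit theorem applies, and (3) forces $k-\mathbb EW_e=o(\sqrt\lambda)$. The conditional entropy of $Y_e$ is therefore $h(s)+o(1)$. After the last update it is exactly 0. This proves (6).

### 4.4 The loads

All lengths are bounded below by a positive constant. Fix $0<\delta\le\varepsilon/4$ so that $3\delta$ is at most $\varepsilon$ times every length. The *rate* of an update is $\iota_{u\beta}+3\delta$ divided by its length. The load of a variable in phase $y$ is then $1/(\lambda q_y)$ times a sum of rates, with at most one rate for each participant exposed before it in its round.

**Ordinary phases.** Every nonzero type occurring in an ordinary phase lies in $[1,L-J]$. Such a type passes through its steps in the order $0,1,\dots,J$. By (6), its step $i\ge1$ has rate at most $J\Delta_i/(1-s_0)+\varepsilon+o(1)$.

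Updates of same-level pairs end at cumulative length below $1/2$. By Lemma 8, their rates are at most $2+\varepsilon+o(1)$.

A participant of level $b$ shares its level with fewer than $M/(r+1)$ others. For each $i\in T_b$, it forms step $i$ with $M/((r+1)w)$ participants of lower levels. Also
$$
\frac J{(r+1)w(1-s_0)}\le\frac{r+1}2 .
$$
By (5), its load is therefore at most
$$
\frac M{\lambda q}\Big(\varepsilon+\frac2{r+1}+\frac{r+1}2\cdot\frac{\log2+\varepsilon}r+o(1)\Big)\le\frac t\lambda\Big(\frac{\log2}2+3\varepsilon+o(1)\Big)=(1-\varepsilon+o(1))\log n .
$$

**Exceptional phases.** Updates of type 0 in phases $y\le L$ have rate at most 3, as above. Since $J\ge(r+1)^2$, every other update has length at least $(1-o(1))/(2J)$. Its information is at most $\log2$, so its rate is at most $2J$. Every load is thus at most
$$
\frac{2JM}{\lambda Kq}\le\frac t{3\lambda}\le(1-\varepsilon)\log n .
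$$

Since $(1-\delta)\log q\ge(1-3\varepsilon/4-o(1))\log n$, condition 4 holds in all phases.

### 4.5 Proof of Theorem 2

We have $P=\frac12(1-1/\nu)(MN/n)^2$ and $N_1\le N^2/(2L)$. So the number of labels satisfies
$$
m=\sum_yd_yq_y\le\frac{\lambda n^2q^2}{(1-1/\nu)M^2}\cdot\frac{L+(2J+1)K^2}L\le(1+o(1))\,\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{\lambda n^2}{t^2}.
$$

It remains to check condition 3. There are $O(n^2/N)$ untracked pairs. An untracked pair can share a round only if both of its vertices are placed at the same point. Hence
$$
\sum_{e\notin\mathcal P}\mathbb EW_e\le\sum_yd_y\frac{Mn}{Nq_y}\le\frac{mt^2}{|U|}=n^{2-\varepsilon/2+o(1)}.
$$

Proposition 6 and $\lambda\sim k$ now show that whp
$$
\theta_k(G(n,1/2))\le(1+o(1))\,\frac{(1+\varepsilon)(\frac12\log2+3\varepsilon)^2}{(1-\varepsilon)^3}\cdot\frac{n^2}{k\log^2n}.
$$
As $\varepsilon$ is arbitrary, this is the upper bound of Theorem 2. Proposition 3 gives the lower bound. ∎

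## 5. Large k

For large $k$ the repairs in Proposition 6 are too expensive. Instead, we couple two random systems of labels so that their union represents $G(n,1/2)$ exactly.

Assume $\log^3n\le k\le n/\log^3n$, and put
$$
\kappa=\lfloor k/2\rfloor,\qquad q=\Big\lceil\frac{100\,n}{k\log(n/k)}\Big\rceil,\qquad d=\kappa q .
$$
For large $n$ we have $d\log q\ge20n$ and $q\ge(\log n)^{3-o(1)}$.

For $x,y\in[q]^d$, let $a(x,y)$ be the number of coordinates in which they agree. Define
$$
Q(x,y)=\begin{cases}1&\text{if }a(x,y)\ge\kappa+\frac12\sqrt\kappa,\\-1&\text{if }a(x,y)<\kappa-\frac12\sqrt\kappa,\\0&\text{otherwise.}\end{cases}
$$
Let $X_1,\dots,X_n$ be independent and uniform in $[q]^d$. Put $Q_{uv}=Q(X_u,X_v)$ and $\pi_l=\mathbb P(Q_{uv}=l)$.

Order the pairs $u<v$ first by $v$ and then by $u$. Let $\mathcal F_{uv}$ be generated by $X_1,\dots,X_{v-1}$ and the $Q_{wv}$ with $w<u$. These $\sigma$-fields increase along the order.

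**Lemma 10.** *Whp, $\mathbb P(Q_{uv}=l\mid\mathcal F_{uv})\in[\frac14,\frac12]$ for all $u<v$ and both $l=\pm1$.*

*Proof.* Fix $u<v$. We show that the failure probability is $o(n^{-2})$. Given $\mathcal F_{uv}$, the word $X_v$ is uniform on
$$
S=\{x:\ Q(X_w,x)=Q_{wv}\text{ for all }w<u\},
$$
and $S$ is independent of $X_u$. Draw $s=\lceil10^5\log n\rceil$ independent uniform samples $x^1,\dots,x^s$ from $S$.

**The samples have small overlaps.** Put $\eta=q^{-3/4}$. We claim that
$$
\mathbb P\big(a(x^1,x^2)\ge\eta d\big)\le2n^{-4}.\tag{7}
$$

First fix words $x,x'$ whose agreement set $I$ has size $\rho d\ge\eta d$, and let $y$ be uniform. The indicator of $Q(y,x)=l$ is a symmetric function of the independent bits $\mathbf 1[y_j=x_j]$. Expand it in their orthonormal product basis $(\chi_T)_{T\subseteq[d]}$, and do the same for $x'$, with basis $(\chi'_T)$. The two expansions have the same coefficients, and these depend only on $|T|$.

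We have $\mathbb E\chi_T\chi'_{T'}=0$ for $T\ne T'$, and
$$
\mathbb E\chi_T\chi'_T=\Big(-\frac1{q-1}\Big)^{|T\setminus I|}.
$$
Among the sets $T$ of any given positive size, at most a fraction $\rho$ lie in $I$. So the two indicators have covariance at most $(\rho+\frac1{q-1})\pi_l(1-\pi_l)\le2\rho\pi_l(1-\pi_l)$. Therefore
$$
\sum_{l=-1}^1\frac{\mathbb P\big(Q(y,x)=Q(y,x')=l\big)}{\pi_l}\le1+4\rho .\tag{8}
$$

Given $X_1,\dots,X_{u-1}$, each pattern $(Q_{wv})_{w<u}$ occurs with probability equal to the density of the corresponding set $S$. Summing over patterns shows that, with probability at least $1-n^{-4}$,
$$
q^{-d}|S|\ge n^{-4}\prod_{w<u}\pi_{Q_{wv}} .
$$
The pair $(x^1,x^2)$ has the same law as $(X_v,x^1)$. So, with $x,x'$ independent and uniform, the probability in (7) is at most
$$
n^{-4}+n^4\,\mathbb E\Big[\mathbf 1[a(x,x')\ge\eta d]\prod_{w<u}\frac{\mathbf 1[Q(X_w,x)=Q(X_w,x')]}{\pi_{Q(X_w,x)}}\Big].
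$$
By (8) and the independence of the $X_w$, this expectation is at most
$$
\sum_{i\ge\eta d}\binom diq^{-i}e^{4in/d}\le\sum_{i\ge\eta d}\big(e\,q^{-1/4}q^{1/5}\big)^i\le2^{1-\kappa}.
$$
This proves (7). Hence, with probability $1-o(n^{-2})$, any two of the samples agree in at most $\eta d$ coordinates.

**Comparison with independent binomials.** Fix such samples. The word $X_u$ is still uniform. Call $i$ *private* at coordinate $j$ if $x^i_j$ differs from $x^{i'}_j$ for all $i'\ne i$. Each $i$ is private at all but at most $s\eta d$ coordinates.

Independently for each $j$, couple $X_{uj}$ with independent Bernoulli($1/q$) variables $\zeta_{1j},\dots,\zeta_{sj}$. Do this so that $X_{uj}=x^i_j$ whenever $i$ is private at $j$ and $\zeta_{ij}$ is the only one of these variables equal to 1. This is possible because these events are disjoint, concern distinct colours, and each have probability at most $1/q$.

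Then $\mathbf 1[X_{uj}=x^i_j]\ne\zeta_{ij}$ with probability at most $2s/q^2$ if $i$ is private at $j$, and at most $2/q$ otherwise. Put $B_i=\sum_j\zeta_{ij}$. The difference $a(X_u,x^i)-B_i$ is a sum of independent centred variables in $[-1,1]$, with total variance at most $4s\eta\kappa$. By Bernstein's inequality,
$$
\mathbb P\big(|a(X_u,x^i)-B_i|>0.01\sqrt\kappa\big)\le2\exp\big(-\Omega(\min\{(s\eta)^{-1},\sqrt\kappa\})\big)=o(n^{-3}).
$$

The $B_i$ are independent $\mathrm{Bin}(d,1/q)$ variables, and $0.305<\Phi(-0.51)<\Phi(-0.49)<0.313$. Apply the central limit theorem and Hoeffding's inequality. With probability $1-o(n^{-2})$, for both $l=\pm1$, the fraction of $i$ with $Q(X_u,x^i)=l$ lies in $[0.29,0.33]$.

Finally, apply Hoeffding's inequality conditionally on $S$ and $X_u$. With probability $1-o(n^{-2})$, this fraction is within $0.01$ of $\mathbb P(Q_{uv}=l\mid\mathcal F_{uv})$. The lemma follows. ∎

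**Proposition 11.** *If $\log^3n\le k\le n/\log^3n$, then whp*
$$
\theta_k(G(n,1/2))\le2dq+1=O\Big(\frac{n^2}{k\log^2(n/k)}\Big).
$$

*Proof.* We use a randomized form of Rosenblatt's transformation [10]. Take independent uniform $\xi_e\in[0,1]$, and set
$$
U_e=\mathbb P(Q_e<l\mid\mathcal F_e)+\xi_e\,\mathbb P(Q_e=l\mid\mathcal F_e)\quad\text{evaluated at }l=Q_e .
$$
Each $U_e$ is uniform given $\mathcal F_e$ and the earlier $\xi$'s, and these determine the earlier $U$'s. So the $U_e$ are independent and uniform on $[0,1]$. On the event of Lemma 10,
$$
\begin{aligned}
U_e>\tfrac34&\implies Q_e=1,&\qquad U_e>\tfrac12&\implies Q_e\ge0,\\
U_e<\tfrac14&\implies Q_e=-1,&\qquad U_e<\tfrac12&\implies Q_e\le0 .
\end{aligned}
$$

Let $\tau$ be the measure-preserving map that, by translations, exchanges $(0,\frac14)$ with $(\frac14,\frac12)$ and $(\frac12,\frac34)$ with $(\frac34,1)$. The vectors $(\tau(U_e))_e$ and $(U_e)_e$ have the same law. We can therefore couple two copies $(X,U)$ and $(X',U')$ of the construction so that $U'_e=\tau(U_e)$ for all $e$.

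Let $G$ consist of the pairs with $U_e>\frac12$. Then $G\sim G(n,1/2)$. Whp both copies satisfy the conclusion of Lemma 10. In that case:

- for an edge, one of $Q_e,Q'_e$ equals 1 and the other is at least 0;
- for a non-edge, one of them equals $-1$ and the other is at most 0.

Hence
$$
uv\in E(G)\iff a(X_u,X_v)+a(X'_u,X'_v)\ge2\kappa .
$$
So the $2dq$ labels $\{v:X_{vj}=c\}$ and $\{v:X'_{vj}=c\}$, for $j\in[d]$ and $c\in[q]$, form a $2\kappa$-cover of $G$. If $k$ is odd, add the label $[n]$. ∎

**Proof of Theorem 1.** The lower bound is Proposition 3. The upper bound is Corollary 7 for $k\le\log^3n$, and Proposition 11 for $\log^3n\le k\le n/\log^3n$. ∎

**What remains open.** We have not determined the leading constant for bounded $k$ or for $k\ge n^{\Omega(1)}$, nor the order of magnitude for $n/\log^3n<k\le n$. We conjecture that the lower bound $(\frac14-o(1))\,n^2/(k\log_2^2(n/k))$ of Proposition 3 is asymptotically sharp whenever $k\to\infty$ and $k=o(n)$.
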